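\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\cF{\mathcal{F}}
\newcommand\cP{\mathcal{P}}
\newcommand\cW{\mathcal{W}}

\begin{document}

\title[Approximation at a rate better than $1/K$]
{Approximating solutions of Isaacs equations by functions with
second derivatives of order $K$ at a rate better than $1/K$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Krylov proved that the value function of a uniformly nondegenerate
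stochastic differential game with Lipschitz coefficients in a smooth
domain is within $N/K$ of the solution of a cut-off equation, whose
second derivatives are locally of order $K$. We improve the error to
$N/K^{1+\varepsilon}$, where $\varepsilon>0$ depends only on the
dimension and the ellipticity, and we show that the dependence on the
ellipticity cannot be removed. For $\gamma$-H\"older coefficients the
error is $N/K^{2\gamma-1+\varepsilon}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a bounded domain in $\bR^{d}$, and put
$\rho(x)=\dist(x,\partial G)$. For parameters $\alpha$ and $\beta$
running through sets $A$ and $B$, consider uniformly elliptic operators
$$
L^{\alpha\beta}u=a^{\alpha\beta}_{ij}(x)D_{ij}u
+b^{\alpha\beta}_{i}(x)D_{i}u-c^{\alpha\beta}(x)u,
\qquad c^{\alpha\beta}\geq0,
$$
and functions $f^{\alpha\beta}(x)$ and $g(x)$. These data describe a
stochastic differential game which stops at the exit from $G$. Under
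standard conditions its value function $v$ is the viscosity solution
of the Isaacs equation
\begin{equation}\label{isaacs}
H[v]:=\sup_{\alpha\in A}\inf_{\beta\in B}
[L^{\alpha\beta}v+f^{\alpha\beta}]=0
\end{equation}
in $G$ with $v=g$ on $\partial G$.

The second derivatives of $v$ may blow up inside $G$, as was shown by
Nadirashvili and Vl\u{a}du\c{t} \cite{NV}. On the other hand, Krylov
\cite{Kr12} found a convex operator $P$ such that, for each $K\geq1$,
the problem
\begin{equation}\label{cutoff}
\max(H[u],P[u]-K)=0\quad\text{in }G,\qquad u=g\quad\text{on }\partial G
\end{equation}
has a solution $u_{K}$ with $\rho|D^{2}u_{K}|\leq NK$. He conjectured
that $|u_{K}-v|\leq N/K$ if $H$ is Lipschitz in $x$. For Isaacs
operators he proved this by probabilistic methods, first in the whole
space \cite{Kr14a} and then in \cite{Kr15} for $G$ and $g$ of class
$C^{3}$, where the estimate is
\begin{equation}\label{old}
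|u_{K}-v|\leq N\rho/K .
\end{equation}
In \cite{Kr14b} he allowed the H\"older exponent of $a^{\alpha\beta}$ to
be slightly below $1/2$ and that of the other coefficients to be
arbitrary. The error there is $NK^{-\xi}$ with an unspecified
$\xi\in(0,1)$; see \cite{KrP} for parabolic equations. Estimates of this
kind lead to rates of convergence for finite-difference schemes
\cite{KrFD}. We know of no earlier result that goes beyond the order
$1/K$, or that reaches it for general H\"older leading coefficients.

Our purpose is to show that the order in \eqref{old} is not the true
one. We prove that
$$
0\leq u_{K}-v\leq N\rho/K^{1+\varepsilon},
$$
where $\varepsilon>0$ is determined by the dimension and the
ellipticity. The operator $H$ need not have the form \eqref{isaacs}, and
$G\in C^{2}$, $g\in C^{1,1}$ suffice. If $H$ is only $\gamma$-H\"older in
$x$, the exponent becomes $2\gamma-1+\varepsilon$, so that even
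\eqref{old} does not require Lipschitz coefficients. The example of
\cite{NV} shows that, for $d=5$, $\varepsilon$ must tend to zero as the
ellipticity degenerates.

The proof is analytic. It is suggested by the following heuristics.
If everything were smooth, $-\partial u_{K}/\partial K$ would be the
Green potential, for the linearized equation, of the indicator of the
set $\{P[u_{K}]=K\}$. On this set $|D^{2}u_{K}|$ is at least of order
$K$. Bernstein's computation with $|Du_{K}|^{2}$ bounds the potential of
$|D^{2}u_{K}|^{2}$, which gives $|\partial u_{K}/\partial K|\leq N/K^{2}$
and explains \eqref{old}. We raise the power $2$ to $2+\kappa$, in the
spirit of the theorems of Meyers \cite{Me} and Gehring \cite{Ge}.
Green's functions do not appear in the actual argument. Instead we show
that a perturbation of the operator acting on all Hessians much larger
than $\lambda$ can be traded for one acting only on Hessians of size
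about $\lambda$, and we make this trade at every dyadic level.

Several ingredients are borrowed. The quadratic gain in Lemma
\ref{lem.sup} is a form of an observation of Ishii and Lions \cite{IL}.
Lemma \ref{lem.measure} applies a measure estimate to the first
derivatives of a solution, as was done for other purposes in \cite{CS}
and \cite{ASS}. It uses the sliding paraboloids of \cite{Cab} and
\cite{Sa} and, as in \cite{IS}, retains only contact points with
nonzero slope. The passage from small balls to the whole domain in Lemma
\ref{lem.trade} resembles a step in Krylov's proof of the quantitative
strong maximum principle (see \cite[Section 3]{Si}).

The results are stated in Section \ref{sec.main}. Section \ref{sec.reg}
lists the known facts that we use and derives a regularity estimate from
them. The trade just described is carried out in a ball in Section
\ref{sec.local} and in $G$ in Section \ref{sec.global}. Theorems
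\ref{thm.main} and \ref{thm.sharp} are proved in Sections
\ref{sec.proof} and \ref{sec.sharp}.

\section{Main results}\label{sec.main}

Write $\bS$ for the symmetric $d\times d$ matrices, with
$|M|^{2}=\tr M^{2}$, and $\bS_{\delta}$ for those with eigenvalues in
$[\delta,\delta^{-1}]$. For $z=(M,p,s)\in\bS\times\bR^{d}\times\bR$ put
$|z|=|M|+|p|+|s|$ and
$$
\cP_{\delta,k}(z)=\max_{a\in\bS_{\delta}}\tr(aM)+k|p|+k\max(-s,0).
$$
We call a continuous function $F(z,x)$ \emph{$(\delta,k)$-elliptic} if
$$
F(z,x)-F(z',x)\leq\cP_{\delta,k}(z-z')
$$
for all $z,z',x$. We write $F[u](x)=F(D^{2}u(x),Du(x),u(x),x)$.
Fix $\delta\in(0,1)$, $K_{0}\geq1$, and $\gamma\in(0,1]$.

\begin{assumption}\label{as.H}
The function $H(z,x)$ is $(\delta,K_{0})$-elliptic, and for all $z$ and
all $x,y\in\bR^{d}$
$$
|H(0,x)|\leq K_{0},\qquad
|H(z,x)-H(z,y)|\leq K_{0}|x-y|^{\gamma}(1+|z|).
$$
\end{assumption}

\begin{assumption}\label{as.G}
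The bounded domain $G$ is of class $C^{2}$, and
$\|g\|_{C^{1,1}(\bR^{d})}\leq K_{0}$.
\end{assumption}

The approximations are provided by the following part of
\cite[Theorem 1.1]{Kr12}.

\begin{theorem}[Krylov]\label{thm.K}
There is a convex function $P(z)$, positively homogeneous of degree one
and $(\hat\delta,\hat K)$-elliptic, with $P,\hat\delta,\hat K$ determined
by $d,\delta,K_{0}$, such that for every $K\geq1$ problem \eqref{cutoff},
understood almost everywhere, has a unique solution
$u_{K}\in C^{0,1}(\bar G)\cap C^{1,1}_{loc}(G)$. Moreover,
$\rho|D^{2}u_{K}|\leq NK$ with $N$ independent of $K$.
\end{theorem}

Having fixed $P$, we decrease $\delta$ and increase $K_{0}$ so that both
$H$ and $P$ are $(\delta,K_{0})$-elliptic.

\begin{theorem}\label{thm.main}
There is $\varepsilon=\varepsilon(d,\delta)>0$ with the following
property. If $2\gamma-1+\varepsilon>0$, then the problem $H[v]=0$ in $G$,
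$v=g$ on $\partial G$ has a unique viscosity solution $v\in C(\bar G)$,
and for all $K\geq1$
\begin{equation}\label{main}
0\leq u_{K}-v\leq\frac{N\rho}{K^{2\gamma-1+\varepsilon}}
\quad\text{in }G,
\end{equation}
where $N=N(d,\delta,K_{0},\gamma,G)$. In particular, for $\gamma=1$ we
have $|u_{K}-v|\leq N\rho/K^{1+\varepsilon}$.
\end{theorem}

\begin{remark}
Under the hypotheses of \cite{Kr15} the operator \eqref{isaacs}
satisfies Assumption \ref{as.H} with $\gamma=1$, $v$ is the value
function of the game, and the barrier in terms of which \eqref{old} is
stated there is comparable to $\rho$. Thus Theorem \ref{thm.main}
contains and sharpens the main theorem of \cite{Kr15}. The new assertion
is \eqref{main}. Existence and uniqueness results for such exponents
$\gamma$ go back to Trudinger (see the discussion in \cite{Kr14b}).
Unlike \cite{Kr14b}, we require the same H\"older exponent of all
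coefficients.
\end{remark}

The next theorem says that, for $\gamma=1$, no exponent greater than one
serves all ellipticity constants.

\begin{theorem}\label{thm.sharp}
Let $G$ be the unit ball in $\bR^{5}$. For every $\varepsilon'>0$ there
are a uniformly elliptic Isaacs operator $H$ with constant coefficients,
a function $g\in C^{\infty}_{0}(\bR^{5})$, and $c>0$ such that
$$
\sup_{G}(u_{K}-v)\geq c/K^{1+\varepsilon'}\quad\text{for all }K\geq1 .
$$
\end{theorem}

\section{On the regularity of solutions}\label{sec.reg}

Unless something else is said, $N$ stands for constants depending only
on $d,\delta,K_{0},\gamma,G$. Numbered constants keep their values only
within one statement and its proof. We denote by $B_{r}(x)$ the open
ball, $B_{r}=B_{r}(0)$, $B^{+}_{r}=B_{r}\cap\{x^{d}>0\}$, and by $I_{E}$
the indicator of $E$. Put
$$
\delta_{1}=\delta/4,\qquad Q=\cP_{\delta/2,K_{0}},\qquad
\cW(\Omega)=W^{2}_{2d,loc}(\Omega)\cap C(\bar\Omega),
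$$
where $\Omega$ is a bounded open set. For functions in $\cW(\Omega)$,
equations and inequalities are meant almost everywhere. Such functions
are continuously differentiable and have second-order Taylor expansions
almost everywhere, and their gradients map null sets to null sets.

We use the stability of viscosity inequalities under locally uniform
limits \cite{CIL} and the following known facts, in which $F$ is
$(\delta_{1},k)$-elliptic.

\smallskip
(a) If $u,w\in\cW(\Omega)$, then
$F[u]-F[w]=(a_{ij}D_{ij}+b_{i}D_{i}-c)(u-w)$ for some measurable
$a\in\bS_{\delta_{1}}$, $|b|\leq k$, $0\leq c\leq k$.

\smallskip
(b) (\cite[Section 2]{CCKS}) Sub- and supersolutions of class
$\cW(\Omega)$ are viscosity sub- and supersolutions. Suppose that
$u\in C(\bar\Omega)$ satisfies $F[u]\geq-\eta$ in the viscosity sense,
where $\eta\geq0$ is a constant, and that $w\in\cW(\Omega)$ satisfies
$F[w]\leq0$. Then $\cP_{\delta_{1},k}[u-w]\geq-\eta$ in the viscosity
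sense. Consequently we have the \emph{comparison principle}
$$
u-w\leq\max_{\partial\Omega}(u-w)^{+}+N(d,\delta,k,\diam\Omega)\eta .
$$

\smallskip
(c) (A case of \cite[Theorem 2.1]{Kr13}) Let $\Omega$ be a $C^{2}$ domain
and let $F-\cP_{\delta',k}$ be bounded for some
$\delta'\in[\delta_{1},1)$. Then the Dirichlet problem for $F[u]=0$ with
data in $W^{2}_{2d}(\Omega)$ has a unique solution in
$W^{2}_{2d}(\Omega)$.

\smallskip
(d) (\cite{Ca}, \cite{Sw}) There is $\chi=\chi(d,\delta)\in(0,1/2]$ with
the following property. Let $u\in\cW(B_{R})$, and suppose that in
$B_{R}$ we have $F[u]=0$, $|u|\leq k$, $|F(0,x)|\leq k$, and
$|F(z,x)-F(z,y)|\leq k|x-y|^{\gamma}(1+|z|)$. Then
$\|u\|_{C^{1+\chi}(\bar B_{r})}\leq N(d,\delta,k,\gamma,r,R)$ for $r<R$.

\smallskip
(e) (\cite{Lin}, \cite[Proposition 7.4]{CC}) Let $u\in\cW(B_{2})$ and
$|u|+|a_{ij}D_{ij}u|\leq k$, where $a\in\bS_{\delta_{1}}$ is measurable.
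Then $|B_{3/2}\cap\{|D^{2}u|>T\}|\leq NT^{-\theta}$ for $T>0$, with
$N,\theta>0$ depending only on $d,\delta,k$.

\smallskip
(f) (Krylov's quantitative strong maximum principle, see
\cite[Section 1]{Si}) Let $a,b,c$ be as in (a) with $k=1$. Let
$w\in\cW(B_{3})$, $w\geq0$, and $(a_{ij}D_{ij}+b_{i}D_{i}-c)w\leq-I_{E}$,
where $E\subset B_{3/2}$ and $|E|\geq\nu>0$. Then
$w(0)\geq1/N(d,\delta,\nu)$. (In \cite{Si} one has $c=0$. To reduce to
this case, pass to $w(x)e^{y}$, $y\in\bR$, and replace $-c$ with
$D_{y}^{2}-(1+c)D_{y}$.)

\smallskip
(g) (\cite[Theorem 1.2]{SS}) Let $F=F(M)$ and $F(0)=0$. Let
$w\in C(\bar B^{+}_{1/2})$ be a viscosity solution of $F(D^{2}w)=0$ in
$B^{+}_{1/2}$ with $|w|\leq1$ and $w=0$ for $x^{d}=0$. Then
$|w-ax^{d}|\leq N|x|^{2}$ for a number $a$ with $|a|\leq N$, where
$N=N(d,\delta)$.

\smallskip
We need two barriers. By (c) there is
$\Psi\in W^{2}_{2d}(G)\subset C^{1}(\bar G)$ with
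$\cP_{\delta_{1},K_{0}}[\Psi]=-1$ in $G$ and $\Psi=0$ on $\partial G$.
Since $\Delta\Psi\leq-1$, Hopf's lemma shows that
$\rho/N\leq\Psi\leq N\rho$ and that $|D\Psi|\geq1/N$ near $\partial G$.
If $m=\max\Psi$, then
$$
\cP_{\delta_{1},K_{0}}[2m^{1/2}\Psi-\Psi^{3/2}]
\leq-\tfrac12m^{1/2}-\tfrac34\delta_{1}\Psi^{-1/2}|D\Psi|^{2}.
$$
Hence a multiple $\Phi\in\cW(G)$ of $2m^{1/2}\Psi-\Psi^{3/2}$ satisfies
\begin{equation}\label{Phi}
0\leq\Phi\leq N\rho,\qquad
\cP_{\delta_{1},K_{0}}[\Phi]\leq-\rho^{-1/2}.
\end{equation}

For $L\in[1,\infty]$ let $\cF_{L}$ be the set of
$(\delta_{1},K_{0})$-elliptic functions $F$ such that $F-Q$ is bounded,
$|F(0,x)|\leq K_{0}+1$, and
$$
|F(z,x)-F(z,y)|\leq K_{0}\min(|x-y|^{\gamma},L|x-y|)(1+|z|),
\qquad x\neq y.
$$
For $F\in\cF_{\infty}$ let $S(F)\in W^{2}_{2d}(G)$ be the solution of
$F[u]=0$ in $G$, $u=g$ on $\partial G$, given by (c). The size of $F-Q$
will not enter any estimate.

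Given $x_{0}\in G$, numbers $r,\mu>0$, and an affine function $\ell$, we
rescale functions and operators by putting $x=x_{0}+ry$ and
\begin{equation}\label{scale}
\begin{gathered}
\tilde u(y)=\frac{u(x)-\ell(x)}{\mu r^{2}},\\
\tilde F(M,p,s,y)=\mu^{-1}F(\mu M,D\ell+\mu rp,\ell(x)+\mu r^{2}s,x).
\end{gathered}
\end{equation}
Then $\tilde F[\tilde u](y)=\mu^{-1}F[u](x)$. We will always have
$|\ell(x_{0})|+|D\ell|+r+\mu^{-1}\leq N$. In that case, for
$F\in\cF_{L}$, the function $\tilde F$ is $(\delta_{1},Nr)$-elliptic,
and for distinct $y,y'\in\bar B_{5}$
\begin{equation}\label{scaled}
\begin{gathered}
|\tilde F(0,y)|\leq N/\mu,\\
|\tilde F(z,y)-\tilde F(z,y')|\leq
N\min(|y-y'|^{\gamma},Lr|y-y'|)(1+|z|).
\end{gathered}
\end{equation}

The size of the Hessian of $u$ at scale $r$ is measured by
$$
e_{u}(x,r)=r^{-2}\min_{\ell\text{ affine}}\,\sup_{B_{r}(x)}|u-\ell| .
$$

\begin{lemma}\label{lem.reg}
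Let $F\in\cF_{\infty}$ and $u=S(F)$. Then $|u|+|Du|\leq N$ in $G$, and
for $x\in G$ and $0<r\leq\rho(x)$
\begin{equation}\label{excess}
e_{u}(x,r)\leq N\rho(x)^{-1/6}(\rho(x)/r)^{1-\chi}.
\end{equation}
\end{lemma}

\begin{proof}
Since $|F[g]|\leq N$, comparison with $g\pm N\Psi$ gives
$|u-g|\leq N\rho$. Take $x_{0}\in G$ and use \eqref{scale} with
$r=\rho(x_{0})$, $\mu=1/r$, $\ell\equiv u(x_{0})$. Then
$|\tilde u|\leq N$ in $B_{1}$, and (d) gives $|Du(x_{0})|\leq N$.

Next we show, by Caffarelli's iteration \cite{Ca}, that for each
$\bar x\in\partial G$ there is an affine $\ell$ with
\begin{equation}\label{bdry}
|D\ell|\leq N,\qquad|u(x)-\ell(x)|\leq N|x-\bar x|^{11/6}
\quad\text{in }G.
\end{equation}
Choose coordinates in which $\bar x=0$ and $G$ is locally given by
$x^{d}>\varphi(x')$, where $D\varphi(0)=0$. Put
$y=(x',x^{d}-\varphi(x'))$, $w(y)=(u-g)(x)$, and
$F_{*}(M)=F(M,0,0,\bar x)-F(0,\bar x)$. Since $Du$ is bounded,
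$|D^{2}u-D^{2}w|\leq N+N|y|\,|D^{2}w|$. Therefore, in a half-ball of
fixed radius,
\begin{equation}\label{frozen}
|F_{*}(D^{2}w)|\leq N_{1}+N_{1}|y|^{\gamma}|D^{2}w|,
\qquad w=0\text{ for }y^{d}=0 .
\end{equation}

We claim that there are $\theta,\eta\in(0,1/2)$ and $N_{2}$, depending
only on $d,\delta$, with the following property. Let $F'(M)$ be
$(\delta_{1},0)$-elliptic with $F'(0)=0$. Let $w'\in\cW(B_{1}^{+})$
vanish for $y^{d}=0$ and satisfy $|w'|\leq1$ and
$|F'(D^{2}w')|\leq\eta(1+|D^{2}w'|)$. Then
$|w'-ay^{d}|\leq\theta^{11/6}$ in $B^{+}_{\theta}$ for some
$|a|\leq N_{2}$.

Indeed, take $N_{2}$ from (g) and fix $\theta$ with
$2N_{2}\theta^{2}\leq\theta^{11/6}$. Suppose that $F_{n},w_{n}$ are
counterexamples corresponding to $\eta_{n}\to0$. For large $n$ the
functions $w_{n}$ solve linear equations with coefficients in
$\bS_{\delta_{1}/2}$ and right-hand sides bounded by one. By the
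Krylov--Safonov estimate up to the flat boundary, a subsequence
converges uniformly in $\bar B^{+}_{1/2}$. We may assume that $F_{n}$
converges locally uniformly as well. The operators
$F_{n}(M)\pm\eta_{n}(1+|M|)$ are uniformly elliptic, so the inequalities
for $w_{n}$ hold in the viscosity sense and pass to the limit. Now (g),
applied to the limit, gives a contradiction for large $n$.

Fix a small $r_{0}$ with $N_{1}r_{0}^{\gamma}\leq\eta$, and then $N_{3}$
such that $N_{1}r_{0}^{1/6}\leq\eta N_{3}$ and
$|w|\leq N_{3}r_{0}^{11/6}$ in $B^{+}_{r_{0}}$. Put
$r_{j}=\theta^{j}r_{0}$ and $a_{0}=0$. In view of \eqref{frozen}, the
claim applies successively to the functions
$(w(r_{j}y)-a_{j}r_{j}y^{d})/(N_{3}r_{j}^{11/6})$. It produces numbers
$a_{j}$ with
$$
|w-a_{j}y^{d}|\leq N_{3}r_{j}^{11/6}\quad\text{in }B^{+}_{r_{j}},
\qquad|a_{j+1}-a_{j}|\leq N_{2}N_{3}r_{j}^{5/6}.
$$
Thus $|w-ay^{d}|\leq N|y|^{11/6}$, where $a=\lim a_{j}$. Since $g$ and
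$y^{d}$ are $C^{1,1}$ functions of $x$, we get \eqref{bdry}.

Finally, take $x_{0}\in G$ and a nearest point $\bar x\in\partial G$.
Use \eqref{scale} with $\ell$ from \eqref{bdry}, radius $\rho(x_{0})$,
and $\mu=\rho(x_{0})^{-1/6}$. Then $|\tilde u|\leq N$ in $B_{1}$. By (d),
$\tilde u$ differs in $B_{1}$ from its first-order Taylor polynomial at
the origin by at most $N|y|^{1+\chi}$. This gives \eqref{excess} at
$x_{0}$.
\end{proof}

\section{An auxiliary comparison result in a ball}\label{sec.local}

For $u\in C(\bar\Omega)$ and $h>0$ define the sup-convolution
$$
u^{h}(y)=\max_{x\in\bar\Omega}\big[u(x)-|x-y|^{2}/(2h)\big].
$$
As in \cite{CIL}, $(p,X)$ is a \emph{superjet} of $u$ at $x$ if
$u(x+\xi)\leq u(x)+p\cdot\xi+\frac12X\xi\cdot\xi+o(|\xi|^{2})$.

Let $(p,Y)$ be a superjet of $u^{h}$ at $y$, and suppose that the maximum
defining $u^{h}(y)$ is attained at $x\in\Omega$. The paraboloid
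$u(x)-|x-\cdot|^{2}/(2h)$ touches $u^{h}$ from below at $y$, so
\begin{equation}\label{jet1}
x=y+hp,\qquad hY\geq-\Id .
\end{equation}
For $\Theta\in\bS$ and small $\xi$ we have
$u(x+\xi)\leq u^{h}(y+\xi-\Theta\xi)+|hp+\Theta\xi|^{2}/(2h)$. Expanding
the right-hand side, we see that $(p,X)$ is a superjet of $u$ at $x$,
where
\begin{equation}\label{jet2}
X=(\Id-\Theta)Y(\Id-\Theta)+\Theta^{2}/h .
\end{equation}
We will take $\Theta$ diagonal in an eigenbasis of $Y$. If $m$ and
$\theta$ are corresponding eigenvalues of $hY$ and $\Theta$, then the
corresponding eigenvalue of $hX$ is
\begin{equation}\label{jet3}
n=m(1-\theta)^{2}+\theta^{2}.
\end{equation}

\begin{lemma}\label{lem.sup}
Let $F$ be $(\delta_{1},k)$-elliptic, and suppose that for
$x,y\in\bar\Omega$
$$
|F(z,x)-F(z,y)|\leq k|x-y|(1+|z|),
$$
$|u(x)|\leq k$, and $|u(x)-u(y)|\leq k|x-y|$. Let $\tau\geq0$, and let
$F[u]\geq-\tau|D^{2}u|^{2}$ in $\Omega$ in the viscosity sense. If $h>0$
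and $h\geq18\tau/\delta_{1}$, then $u\leq u^{h}\leq u+k^{2}h/2$ in
$\bar\Omega$, and
$$
F[u^{h}]\geq-N(\delta,k)h
$$
in the viscosity sense in $\{y\in\Omega:\dist(y,\partial\Omega)>2kh\}$.
\end{lemma}

\begin{proof}
The Lipschitz condition gives the bounds for $u^{h}$ and shows that any
maximizer $x$ satisfies $|x-y|\leq2kh$. Let $(p,Y)$ be a superjet of
$u^{h}$ at a point $y$ of the indicated set. Then $x\in\Omega$ and
$|p|\leq2k$.

If $m\geq0$, take $\theta=m/(1+m)$ in \eqref{jet3}. Then $n=m/(1+m)$ and
$m-n\geq n^{2}$. If $-1\leq m<0$, take $\theta=m$. Then
$n=m-m^{2}+m^{3}$ and $m-n\geq m^{2}\geq n^{2}/9$. So we obtain a
superjet $(p,X)$ of $u$ at $x$ with $Y\geq X+hX^{2}/9$. As
$u^{h}(y)\leq u(x)$,
\begin{align*}
F(Y,p,u^{h}(y),y)&\geq F(X,p,u(x),y)+\delta_{1}h|X|^{2}/9\\
&\geq-\tau|X|^{2}-2k^{2}h(1+3k+|X|)+\delta_{1}h|X|^{2}/9\\
&\geq h\big[\delta_{1}|X|^{2}/18-2k^{2}(1+3k+|X|)\big]\geq-Nh .
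\qedhere
\end{align*}
\end{proof}

In the rest of this section all constants depend only on $d$ and
$\delta$. We call $F$ \emph{normalized} if it is
$(\delta_{1},1)$-elliptic and, for $x,y\in\bar B_{5}$,
$$
|F(0,x)|\leq1,\qquad|F(z,x)-F(z,y)|\leq|x-y|(1+|z|).
$$

\begin{lemma}\label{lem.measure}
There is $\Lambda=\Lambda(d,\delta)\geq4\sqrt d$ with the following
property. Let $F$ be normalized, $u\in\cW(B_{3})$, $F[u]=0$ and
$|u|\leq26$ in $B_{3}$, and $e_{u}(0,1)\geq1/2$. Then
$$
|\{x\in B_{3/2}:1/\Lambda\leq|D^{2}u(x)|\leq\Lambda\}|\geq1/\Lambda .
$$
\end{lemma}

\begin{proof}
All sup-convolutions here are taken over $\bar B_{2}$. Put
$\hat u(x)=u(x)-Du(0)\cdot x$ and $\zeta=|D\hat u|^{2}/2$. By (d),
$\|u\|_{C^{1+\chi}(\bar B_{2})}+\|\zeta\|_{C^{\chi}(\bar B_{2})}\leq N$.
Also $\zeta(0)=0$, and $\max_{\bar B_{1}}\zeta\geq1/8$ because
$e_{u}(0,1)\geq1/2$.

\emph{Step 1: $\zeta$ is a subsolution.} The function $\hat u$ solves the
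equation with the $(\delta_{1},1)$-elliptic operator
$F(M,p+Du(0),s+Du(0)\cdot x,x)$. By Lemma \ref{lem.sup} with $\tau=0$ and
by (b),
$$
\cP_{\delta_{1},1}[(\hat u^{h}-\hat u)/h]\geq-N
$$
in $B_{2-Nh}$ in the viscosity sense. Since $\hat u\in C^{1+\chi}$, we
have $(\hat u^{h}-\hat u)/h\to\zeta$ locally uniformly in $B_{2}$ as
$h\downarrow0$. Hence, in the viscosity sense,
\begin{equation}\label{zeta}
\cP_{\delta_{1},1}[\zeta]\geq-N\quad\text{in }B_{2}.
\end{equation}

\emph{Step 2: many points with nonzero slope.} By the H\"older bound for
$\zeta$, we can fix $h=h(d,\delta)$ so small that, for $y\in\bar B_{1}$,
we have $0\leq\zeta^{h}(y)-\zeta(y)\leq1/16$ and every maximizer $x$ for
$\zeta^{h}(y)$ satisfies $|x-y|\leq1/2$. Then $|D\zeta^{h}|\leq1/(2h)$ in
$B_{1}$, and the oscillation of $\zeta^{h}$ in $B_{1}$ is at least
$1/16$. By Morrey's inequality, for any $\nu>0$,
$$
1/16\leq N\|D\zeta^{h}\|_{L_{2d}(B_{1})}
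\leq N\nu+N|B_{1}\cap\{|D\zeta^{h}|\geq\nu\}|^{1/(2d)}.
$$
So there are $\nu=\nu(d,\delta)>0$ and a compact set $C\subset B_{1}$
with $|C|\geq\nu$, at each point of which $\zeta^{h}$ is differentiable
and $|D\zeta^{h}|\geq\nu$.

\emph{Step 3: passing to the contact points.} The function
$V(y)=|y|^{2}/2+h\zeta^{h}(y)$ is convex. Let $y\in B_{1}$ be a point of
twice differentiability, $Y=D^{2}\zeta^{h}(y)$, and $m$ the least
eigenvalue of $hY$. In \eqref{jet2} let $\Theta$ have an eigenvalue
$\theta\in\bR$ on a corresponding eigenvector and be the identity on its
orthogonal complement. Then $hX$ has the eigenvalue \eqref{jet3}, and
its other eigenvalues equal one. Since $\zeta\geq0$ and
$|p|\leq1/(2h)$, inequality \eqref{zeta} gives
$$
m(1-\theta)^{2}+\theta^{2}\geq-N_{1},
$$
with $N_{1}>0$ independent of $\theta$. For $\theta=-N_{1}$ this reads
$1+m\geq1/(1+N_{1})$. The singular part of $D^{2}V$ is nonnegative, so
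$D^{2}V\geq\Id/(1+N_{1})$ in $B_{1}$ in the sense of distributions.

It follows that the continuous map $x(y)=DV(y)$ on $C$ satisfies
$|x(y)-x(y')|\geq|y-y'|/(1+N_{1})$. Therefore
$|x(C)|\geq\nu(1+N_{1})^{-d}$. The point $x(y)\in B_{3/2}$ is the
maximizer for $\zeta^{h}(y)$. Hence, at almost every point $x=x(y)$ of
$x(C)$,
$$
\nu\leq|D\zeta^{h}(y)|=|D\zeta(x)|=|D^{2}u(x)D\hat u(x)|
\leq N|D^{2}u(x)| .
$$
By (a) and (e), for a large $T=T(d,\delta)$ we have $|D^{2}u|\leq T$ on at
least half of $x(C)$ in measure. It remains to take $\Lambda$ large.
\end{proof}

\begin{lemma}\label{lem.local}
There are $\Gamma\geq1$ and $\tau_{0}>0$, depending only on $d,\delta$,
with the following property. Let $\tau>0$, and let $F_{0},F_{1},F_{2}$
be normalized and satisfy
$$
0\leq F_{1}-F_{0}\leq\tau|M|^{2},\qquad F_{2}\geq F_{0}.
$$
Let $u,w\in\cW(B_{5})$ satisfy $F_{1}[u]=0$, $|u|\leq25$, and $w\geq u$
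in $B_{5}$. Suppose that there is $\bar u\in\cW(B_{3})$ with
$F_{0}[\bar u]=0$ in $B_{3}$ and $\bar u=u$ on $\partial B_{3}$. Then
$w(0)>u(0)$ in each of the following two cases:

(i) $F_{2}[w]\leq-\Gamma\tau$;

(ii) $F_{2}[w]\leq0$, $\tau\leq\tau_{0}$, $e_{u}(0,1)\geq1$, and
$F_{2}-F_{0}\geq\Gamma\tau$ whenever $1/\Lambda\leq|M|\leq\Lambda$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{loss}
0\leq u-\bar u\leq N_{1}\tau\quad\text{in }B_{3}.
\end{equation}
The left inequality follows from $F_{0}[u]\leq0$. By (d),
$|u|+|Du|\leq k=k(d,\delta)$ in $\bar B_{4}$. By (b), $u$ is a viscosity
solution of $F_{1}[u]=0$, so $F_{0}[u]\geq-\tau|D^{2}u|^{2}$ in the
viscosity sense. Put $h=18\tau/\delta_{1}$. If $2kh\leq1$, then Lemma
\ref{lem.sup} with $\Omega=B_{4}$ gives $F_{0}[u^{h}]\geq-Nh$ in $B_{3}$
and $u^{h}\leq\bar u+Nh$ on $\partial B_{3}$. By comparison,
$u\leq u^{h}\leq\bar u+Nh$. If $2kh>1$, then \eqref{loss} holds simply
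because $|\bar u|\leq N$.

Put $\tau_{0}=1/(2N_{1})$. In case (i) let $E=B_{3/2}$. In case (ii) let
$$
E=\{x\in B_{3/2}:1/\Lambda\leq|D^{2}\bar u|\leq\Lambda\}.
$$
In the latter case $|\bar u|\leq26$ and $e_{\bar u}(0,1)\geq1/2$ by
\eqref{loss}, so $|E|\geq1/\Lambda$ by Lemma \ref{lem.measure}. In both
cases
$$
F_{2}[w]-F_{2}[\bar u]\leq-\Gamma\tau I_{E},\qquad w-\bar u\geq0
\quad\text{in }B_{3}.
$$
By (a) and (f), $w(0)-\bar u(0)\geq\Gamma\tau/N_{2}$. Any
$\Gamma>\max(1,N_{1}N_{2})$ now gives $w(0)>u(0)$.
\end{proof}

\section{On perturbations of superquadratic growth}\label{sec.global}

We keep the constants $\Lambda,\Gamma,\tau_{0}$ of Section
\ref{sec.local}.

\begin{lemma}\label{lem.trade}
There are constants $N_{0},N_{1}\geq1$ with the following property. Let
$L\in[1,\infty)$,
\begin{equation}\label{lambda0}
\lambda\geq\lambda_{0}:=N_{0}L^{1-\chi},
\end{equation}
and $0<t\leq\tau_{0}/\lambda$. Let $F_{0},F_{1},F_{2}\in\cF_{L}$ satisfy
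$$
0\leq F_{1}-F_{0}\leq t|M|^{2}I_{|M|>\Lambda\lambda},\qquad
F_{2}-F_{0}\geq\Gamma t\lambda^{2}
I_{\lambda/\Lambda\leq|M|\leq\Lambda\lambda}.
$$
Then $S(F_{1})\leq S(F_{2})+N_{1}t\lambda^{-1}\Phi$ in $G$.
\end{lemma}

\begin{proof}
Put $u=S(F_{1})$, $\eta=N_{1}t/\lambda$, and $W=u-S(F_{2})-\eta\Phi$.
Then $W=0$ on $\partial G$. Suppose that $\max W>0$.

\emph{Step 1: a touching point.} For $p\in\bR^{d}$ let $x_{p}$ maximize
$W(x)-p\cdot x$ in $\bar G$, and put
$l_{p}(x)=W(x_{p})+p\cdot(x-x_{p})$, so that $l_{p}\geq W$. For all $p$
in a small ball about the origin we have $l_{p}>0$ in $\bar G$ and
$2K_{0}|p|\leq\eta\rho^{-1/2}$ in $G$. For such $p$ we get $x_{p}\in G$
and $DW(x_{p})=p$.

Since $DW$ maps null sets to null sets, we can choose such a $p$ so that
at $x_{0}:=x_{p}$ the functions $u$, $S(F_{2})$, $\Phi$ have second-order
Taylor expansions and satisfy their equations and \eqref{Phi}. The
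function $w=S(F_{2})+\eta\Phi+l_{p}$ satisfies
\begin{equation}\label{touch}
w\geq u,\qquad w(x_{0})=u(x_{0}),\qquad
F_{2}[w]\leq-\eta\rho^{-1/2}/2,
\end{equation}
the last inequality holding almost everywhere and at $x_{0}$. At $x_{0}$
we have $Du=Dw$ and $D^{2}u\leq D^{2}w$, whence
$$
F_{0}[u]\leq F_{2}[u]\leq F_{2}[w]<0=F_{1}[u].
$$
This forces $|D^{2}u(x_{0})|>\Lambda\lambda$.

Write $e(r)=e_{u}(x_{0},r)$. For a unit vector $\xi$ we have
$|u(x_{0}+r\xi)-2u(x_{0})+u(x_{0}-r\xi)|\leq4r^{2}e(r)$. Since
$\Lambda\geq4\sqrt d$,
\begin{equation}\label{small}
\liminf_{r\downarrow0}e(r)\geq|D^{2}u(x_{0})|/(4\sqrt d)>\lambda .
\end{equation}

\emph{Step 2: admissible scales.} Put $\rho_{0}=\rho(x_{0})$. For
$r\leq\rho_{0}/6$ let $\ell$ be a best affine approximation of $u$ in
$B_{5r}(x_{0})$. By Lemma \ref{lem.reg}, $|\ell-u(x_{0})|\leq Nr$ in this
ball, so $|\ell(x_{0})|+|D\ell|\leq N$. By \eqref{scaled}, there is
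$c\in(0,1/6]$, with the same dependence as $N$, such that
$\tilde F_{0},\tilde F_{1},\tilde F_{2}$ are normalized whenever
$$
r\leq r_{0}:=c\min(\rho_{0},1/L),\qquad\mu\geq1/c .
$$

If in addition $e(5r)\leq\mu$, then $\tilde u$, $\tilde w$, and the
$\tilde F_{i}$ satisfy the hypotheses of Lemma \ref{lem.local} that
precede (i) and (ii), with $\tau=t\mu$. Here $\bar u$ is obtained by
applying (c) to $F_{0}$ in $B_{3r}(x_{0})$ and rescaling. Since
$\tilde w(0)=\tilde u(0)$, we get a contradiction as soon as we find such
$r$ and $\mu$ for which (i) or (ii) holds.

By \eqref{excess} and $\chi\leq1/2$, we can fix $N_{0}\geq1/c$ such that
\begin{equation}\label{top}
e(r)\leq\mu_{0}:=N_{0}\max(\rho_{0}^{-1/6},L^{1-\chi})
\quad\text{for }r_{0}\leq r\leq5r_{0}.
\end{equation}
The constants $c$ and $N_{0}$ do not depend on $N_{1}$, and we set
$N_{1}=3\Gamma N_{0}^{3}$.

\emph{Step 3: choice of the scale.} Suppose that $\mu_{0}\leq\lambda$. By
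\eqref{small} and the continuity of $e$, there is a largest
$r\in(0,r_{0}]$ with $e(r)\geq\lambda$. Then $e(5r)\leq\lambda$, by
maximality if $5r\leq r_{0}$ and by \eqref{top} otherwise. With this $r$
and $\mu=\lambda$, condition (ii) holds.

Suppose now that $\mu_{0}>\lambda$. Then
$\mu_{0}=N_{0}\rho_{0}^{-1/6}$ by \eqref{lambda0}. Take $r=r_{0}$ and
$\mu=\mu_{0}$. Since $\rho\leq2\rho_{0}$ in $B_{5r}(x_{0})$, we get from
\eqref{touch}
$$
\tilde F_{2}[\tilde w]\leq-\frac{\eta\rho_{0}^{-1/2}}{3\mu_{0}}
=-\frac{N_{1}t\mu_{0}^{2}}{3N_{0}^{3}\lambda}\leq-\Gamma t\mu_{0},
$$
which is condition (i).
\end{proof}

The next theorem is the nonlinear substitute for the bound on the
potential of $|D^{2}u|^{2+\kappa}$ mentioned in the Introduction.

\begin{theorem}\label{thm.pert}
There are $\kappa=\kappa(d,\delta)\in(0,1/2]$ and a constant $N$ such
that the following holds with $q=2+\kappa$. For any $L,R\in[1,\infty)$
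there is $t_{0}>0$ with this property. Let $F\in\cF_{L}$ be
$(\delta/2,K_{0})$-elliptic, with $|F(0,x)|\leq K_{0}$. Let
$0<t\leq t_{0}$, and let $u\in\cW(G)$ satisfy $u=g$ on $\partial G$ and
$$
F[u]\geq-t\big[\lambda_{0}^{q}+(|D^{2}u|\wedge R)^{q}\big]
\quad\text{in }G,
$$
where $\lambda_{0}$ is given by \eqref{lambda0}. Then
$u\leq S(F)+Nt\lambda_{0}^{q}\rho$ in $G$.
\end{theorem}

The point is that $N$ is independent of $L$ and $R$.

\begin{proof}
Put $\lambda_{j}=2^{j}\lambda_{0}$. Increasing $R$, we may assume that
$R=2\Lambda\lambda_{J}$ for an integer $J\geq0$. Fix a Lipschitz function
$\omega$ with
$I_{[1/\Lambda,\Lambda]}\leq\omega\leq I_{[1/(2\Lambda),2\Lambda]}$. For
$m\geq0$ write $\bar m=m\wedge R$, and for $0\leq j\leq J$ define
$$
\psi_{j}(m)=(\bar m^{2}-\Lambda^{2}\lambda_{j}^{2})^{+},\qquad
\omega_{j}(m)=\Gamma\lambda_{j}^{2}\omega(m/\lambda_{j}),
$$
$$
\phi_{0}(m)=\lambda_{0}^{q}+\bar m^{q},\qquad
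\phi_{j+1}=\phi_{j}+\lambda_{j}^{\kappa}(\omega_{j}-\psi_{j}).
$$
We regard these as functions of $M$ by setting $m=|M|$.

There are finitely many of these functions, and they are bounded and
Lipschitz. Moreover,
$\cP_{\delta/2,K_{0}}+\delta_{1}|M|\leq\cP_{\delta_{1},K_{0}}$. Hence
there is $t_{0}>0$, independent of $F$, such that for $t\leq t_{0}$ and
$j\leq J$ we have $t\lambda_{j}^{1+\kappa}\leq\tau_{0}$ and the operators
$$
F_{1}=F+t\phi_{j},\qquad F_{0}=F_{1}-t\lambda_{j}^{\kappa}\psi_{j},
\qquad F_{2}=F+t\phi_{j+1}
$$
belong to $\cF_{L}$. Lemma \ref{lem.trade}, with $\lambda_{j}$ and
$t\lambda_{j}^{\kappa}$ in place of $\lambda$ and $t$, gives
$$
S(F+t\phi_{j})\leq S(F+t\phi_{j+1})+Nt\lambda_{j}^{\kappa-1}\rho .
$$
By comparison $u\leq S(F+t\phi_{0})$. Since $\kappa\leq1/2$, summation
over $j$ yields
\begin{equation}\label{chain}
u\leq S(F+t\phi_{J+1})+Nt\rho .
\end{equation}

We now choose $\kappa$ so that $\phi_{J+1}\leq N\lambda_{0}^{q}$. If
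$\omega_{j}(m)\neq0$, then $m\leq R$ and $\lambda_{j}\leq2\Lambda\bar m$.
Hence
$$
\sum_{j=0}^{J}\lambda_{j}^{\kappa}\omega_{j}(m)
\leq2\Gamma(2\Lambda\bar m)^{q}\leq16\Gamma\Lambda^{3}\bar m^{q}.
$$
Fix an integer $n$ with $3n/8\geq1+16\Gamma\Lambda^{3}$, and then
$\kappa\in(0,1/2]$ with $(2^{n+1}\Lambda)^{\kappa}\leq2$. Both depend only
on $d$ and $\delta$.

If $\bar m<2^{n}\Lambda\lambda_{0}$, then
$\phi_{J+1}(m)\leq\lambda_{0}^{q}+(1+16\Gamma\Lambda^{3})\bar m^{q}
\leq N\lambda_{0}^{q}$. If $\bar m\geq2^{n}\Lambda\lambda_{0}$, there are
$n$ indices $j\in\{0,\dots,J\}$ with
$$
\bar m/(2^{n+1}\Lambda)<\lambda_{j}\leq\bar m/(2\Lambda).
$$
For each of them $\psi_{j}(m)\geq3\bar m^{2}/4$ and
$\lambda_{j}^{\kappa}\geq\bar m^{\kappa}/2$. Therefore
$$
\phi_{J+1}(m)\leq\lambda_{0}^{q}
+(1+16\Gamma\Lambda^{3}-3n/8)\bar m^{q}\leq\lambda_{0}^{q}.
$$

Thus $F[S(F+t\phi_{J+1})]\geq-Nt\lambda_{0}^{q}$, and comparison gives
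$S(F+t\phi_{J+1})\leq S(F)+Nt\lambda_{0}^{q}\Psi$. Together with
\eqref{chain} this finishes the proof.
\end{proof}

\section{Proof of Theorem \protect\ref{thm.main}}\label{sec.proof}

Put
$$
\varepsilon=\min(\kappa/3,\chi/2),\qquad
\vartheta=(1-\gamma)(1-\chi),\qquad
\xi=\frac{\gamma-\vartheta}{\gamma/(1+\kappa)+\vartheta},
$$
and assume that $2\gamma-1+\varepsilon>0$. Let us check that
\begin{equation}\label{xi}
\gamma>\vartheta,\qquad\xi\geq2\gamma-1+\varepsilon .
\end{equation}
The numerator of $\xi$ is $2\gamma-1+\chi(1-\gamma)$. If
$\gamma\leq1/2$, it is at least $2\gamma-1+\varepsilon$, and the
denominator is at most one. If $\gamma\geq1/2$, the denominator is at
most $1-\gamma\kappa/(1+\kappa)\leq1-\varepsilon$, so that
$\xi\geq(1+\varepsilon)(2\gamma-1)+2\varepsilon(1-\gamma)
=2\gamma-1+\varepsilon$.

For $\sigma\in(0,1]$ let $H^{\sigma}$ be the standard mollification of
$H$ in $x$ at scale $\sigma$, and let $H^{0}=H$. All $H^{\sigma}$ satisfy
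Assumption \ref{as.H}, and for $\sigma>0$
\begin{equation}\label{moll}
|D_{x}H^{\sigma}|+|\partial_{\sigma}H^{\sigma}|
\leq N(d)K_{0}\sigma^{\gamma-1}(1+|z|).
\end{equation}
For $K\geq1$ put $F^{\sigma}_{K}=\max(H^{\sigma},Q-K)$. This function is
$(\delta/2,K_{0})$-elliptic, and $|F^{\sigma}_{K}(0,x)|\leq K_{0}$. Since
$$
H^{\sigma}\leq K_{0}+\cP_{\delta,K_{0}}\leq K_{0}+Q-\delta|M|/2,
$$
we have $-K\leq F^{\sigma}_{K}-Q\leq K_{0}$ and
\begin{equation}\label{far}
F^{\sigma}_{K}=Q-K\quad\text{for }|M|\geq R_{K}:=2(K+K_{0})/\delta .
\end{equation}

So $F^{\sigma}_{K}\in\cF_{\infty}$, and we can define
$U^{\sigma}_{K}=S(F^{\sigma}_{K})$. These functions decrease in $K$, and
by Lemma \ref{lem.reg}
\begin{equation}\label{lip}
|U^{\sigma}_{K}|+|DU^{\sigma}_{K}|\leq N .
\end{equation}
By \eqref{moll}, for $\sigma>0$ and $\sigma'\in[\sigma/2,\sigma]$ we have
$F^{\sigma'}_{K}\in\cF_{L}$ with $L=N(d)\sigma^{\gamma-1}$. Thus Theorem
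\ref{thm.pert} applies to these operators, with
$1\leq\lambda_{0}\leq N\sigma^{-\vartheta}$.

\smallskip
\emph{Step 1: changing $K$.} Let $\sigma>0$, $K\leq K'<K''\leq2K$, and
$u=U^{\sigma}_{K'}$. Where $Q[u]<K'$ we have $H^{\sigma}[u]=0$, and hence
$F^{\sigma}_{K''}[u]=0$. Where $Q[u]=K'$ we have
$F^{\sigma}_{K''}[u]\geq K'-K''$ and, by \eqref{lip},
$K\leq N(1+|D^{2}u|\wedge K)$. Therefore
$$
F^{\sigma}_{K''}[u]\geq-N(K''-K')K^{-q}
\big[\lambda_{0}^{q}+(|D^{2}u|\wedge K)^{q}\big]\quad\text{in }G.
$$
If $K''-K'$ is smaller than a number depending on $K$ and $\sigma$, then
Theorem \ref{thm.pert} gives
$U^{\sigma}_{K'}-U^{\sigma}_{K''}\leq N(K''-K')K^{-q}\lambda_{0}^{q}\rho$.
Summing over a fine partition of $[K,2K]$, we obtain
\begin{equation}\label{step1}
0\leq U^{\sigma}_{K}-U^{\sigma}_{2K}
\leq NK^{1-q}\sigma^{-q\vartheta}\rho .
\end{equation}

\smallskip
\emph{Step 2: changing $\sigma$.} Let
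$\sigma',\sigma''\in[\sigma/2,\sigma]$ and $u=U^{\sigma'}_{K}$. By
\eqref{moll}, \eqref{far}, and \eqref{lip},
\begin{align*}
|F^{\sigma''}_{K}[u]|
&\leq N|\sigma'-\sigma''|\sigma^{\gamma-1}(1+|D^{2}u|\wedge R_{K})\\
&\leq N|\sigma'-\sigma''|\sigma^{\gamma-1}\lambda_{0}^{1-q}
\big[\lambda_{0}^{q}+(|D^{2}u|\wedge R_{K})^{q}\big].
\end{align*}
If $|\sigma'-\sigma''|$ is smaller than a number depending on $K$ and
$\sigma$, then Theorem \ref{thm.pert} and symmetry give
$|U^{\sigma'}_{K}-U^{\sigma''}_{K}|
\leq N|\sigma'-\sigma''|\sigma^{\gamma-1}\lambda_{0}\rho$. A fine
partition of $[\sigma/2,\sigma]$ now yields
$|U^{\sigma}_{K}-U^{\sigma/2}_{K}|\leq N\sigma^{\gamma-\vartheta}\rho$.

For fixed $K$ we have
$|F^{\sigma}_{K}[U^{0}_{K}]|\leq N\sigma^{\gamma}R_{K}$, so
$U^{\sigma}_{K}\to U^{0}_{K}$ as $\sigma\downarrow0$. Since
$\gamma>\vartheta$, summing a geometric series gives
\begin{equation}\label{step2}
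|U^{\sigma}_{K}-U^{0}_{K}|\leq N\sigma^{\gamma-\vartheta}\rho
\quad\text{for all }K\geq1 .
\end{equation}

\smallskip
\emph{Step 3: the rate.} By monotonicity and \eqref{lip}, for each
$\sigma\in[0,1]$ the functions $U^{\sigma}_{K}$ converge uniformly, as
$K\to\infty$, to a Lipschitz function $U^{\sigma}$ equal to $g$ on
$\partial G$. By stability it is a viscosity solution of
$H^{\sigma}[U^{\sigma}]=0$. Sum \eqref{step1} over $K,2K,4K,\dots$, and
use \eqref{step2} together with its limit as $K\to\infty$. We get
$$
0\leq U^{0}_{K}-U^{0}
\leq N(K^{1-q}\sigma^{-q\vartheta}+\sigma^{\gamma-\vartheta})\rho .
$$
Choose $\sigma\in(0,1]$ so that
$\sigma^{\gamma+(q-1)\vartheta}=K^{1-q}$. Then both terms in the
parentheses equal $K^{-\xi}$, and
\begin{equation}\label{step3}
0\leq U^{0}_{K}-U^{0}\leq NK^{-\xi}\rho .
\end{equation}

\smallskip
\emph{Step 4: uniqueness.} The functions $-H(-z,x)$ and $-g$ also
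satisfy our assumptions. Applying the above to them and changing signs,
we obtain solutions $V^{\sigma}_{K}$ of
$$
\min(H^{\sigma}[V],K-Q[-V])=0\quad\text{in }G,\qquad
V=g\quad\text{on }\partial G .
$$
They satisfy the analogues of \eqref{lip} and \eqref{step2}, and they
increase to limits $V^{\sigma}$ as $K\to\infty$. By comparison, every
viscosity solution $v\in C(\bar G)$ of our problem lies between
$V^{0}_{K}$ and $U^{0}_{K}$, and hence between $V^{0}$ and $U^{0}$. In
view of \eqref{step2}, it suffices to show that
$U^{\sigma}\leq V^{\sigma}$ for $\sigma>0$.

Apply Lemma \ref{lem.sup} to $u=U^{\sigma}$ and $F=H^{\sigma}$ in $G$,
with $\tau=0$. The constant $k$ there and the constants $C$ below may
depend on $\sigma$, but not on $h$ or $K$. At points of $\{\rho>2kh\}$,
every superjet $(p,Y)$ of $u^{h}$ satisfies $Y\geq-\Id/h$ and
$|p|\leq2k$, by \eqref{jet1}. So, for fixed $h$ and all large $K$,
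$$
\min(H^{\sigma}[u^{h}],K-Q[-u^{h}])\geq-Ch
$$
in $G\cap\{\rho>2kh\}$ in the viscosity sense. In the rest of $\bar G$ we
have $u^{h}-V^{\sigma}_{K}\leq Ch$ by the Lipschitz bounds. By
comparison,
$U^{\sigma}\leq u^{h}\leq V^{\sigma}_{K}+Ch\leq V^{\sigma}+Ch$. Letting
$h\downarrow0$, we conclude that $v=U^{0}$ is the only viscosity
solution.

\smallskip
\emph{Step 5: returning to $u_{K}$.} Since $H[u_{K}]\leq0$, we have
$v\leq u_{K}$. Since $P\leq\cP_{\delta,K_{0}}\leq Q$, we have
$F^{0}_{K}[u_{K}]\geq0$, and so $u_{K}\leq U^{0}_{K}$. Now \eqref{main}
follows from \eqref{step3} and \eqref{xi}. \qed

\section{Proof of Theorem \protect\ref{thm.sharp}}\label{sec.sharp}

Choose $\theta\in(0,1)$ with $(1+\theta)/(1-\theta)=1+\varepsilon'$. Let
$P_{5}$ be the Cartan isoparametric cubic form on $\bR^{5}$, normalized
as in \cite{NV}, so that $P_{5}(e_{1})=1$ for the first basis vector
$e_{1}$. By \cite[Corollary 1.2]{NV}, the function
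$$
v(x)=P_{5}(x)/|x|^{2-\theta}
$$
is a viscosity solution in $B_{1}$ of a uniformly elliptic Isaacs
equation $H(D^{2}v)=0$ with constant coefficients. Take
$g\in C^{\infty}_{0}(\bR^{5})$ equal to $v$ near $\partial B_{1}$.

For $0<r\leq1/4$ we have
$$
v(2re_{1})-2v(re_{1})+v(0)=(2^{1+\theta}-2)r^{1+\theta}.
$$
By Theorem \ref{thm.K}, the same second difference of $u_{K}$ is at most
$NKr^{2}$ in absolute value. Since $u_{K}\geq v$,
$$
4\sup_{G}(u_{K}-v)\geq(2^{1+\theta}-2)r^{1+\theta}-NKr^{2}.
$$
Take $r=c'K^{-1/(1-\theta)}$ with a small $c'>0$ independent of $K$. The
right-hand side is then a positive multiple of
$K^{-(1+\theta)/(1-\theta)}=K^{-1-\varepsilon'}$. \qed

\end{document}
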